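# Geodesic Length Functions and a Maximum Principle for Twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a function on the simple closed curves of a surface is the geodesic length function of a hyperbolic metric if it is one on every one-holed torus and every four-holed sphere. He also characterized the length functions of these two surfaces by two polynomial equations. We give a short proof of both statements, with geodesic boundary and cusps allowed. The main step is a maximum principle for a Fenchel–Nielsen twist parameter, viewed as a function on $\mathbf{Q}P^1$.

## §0. Introduction

Let $\Sigma=\Sigma_{g,r}^s$ be a connected oriented surface of negative Euler number, with genus $g$, $r$ boundary components and $s$ punctures. Boundary components and punctures are both called *holes*, and the *level* of $\Sigma$ is $3g+r+s-3$. A *curve* is an isotopy class of unoriented, homotopically non-trivial simple loops. We write $\mathcal S(\Sigma)$ for the set of curves, and identify each hole with the curve around it. The remaining curves form the set $\mathcal S'(\Sigma)$.

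A *metric* is a hyperbolic metric with geodesic boundary and with cusps at the punctures. A metric $m$ has a *geodesic length function* $l_m$ on $\mathcal S(\Sigma)$, which is zero at the punctures, and a *trace function* $t_m=2\cosh(l_m/2)$. Subsurfaces are connected and incompressible, and a hole of a subsurface that surrounds a puncture of $\Sigma$ counts as a puncture. The surfaces of level one are the one-holed tori and the four-holed spheres.

The purpose of this paper is to give a simpler proof of the two theorems of [Lu1].

**Theorem 1 (Luo).** *Let $\Sigma$ have level at least one. A function $f:\mathcal S(\Sigma)\to\mathbf R$ is a geodesic length function if and only if its restriction to every subsurface of level one is a geodesic length function.*

A three-holed sphere has no such subsurface. Its length functions are, classically, all the functions that are positive on the boundary components and zero at the punctures.

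Let $X$ have level one. Two curves in $\mathcal S'(X)$ are *adjacent* if their geometric intersection number is $1$ (on the torus) or $2$ (on the sphere). Three pairwise adjacent curves form an *ideal triangle*. Given $t:\mathcal S(X)\to[2,\infty)$, define non-negative numbers $\mu(\alpha)$ and $\nu$ as follows. On a torus with hole $p$, put
$$\mu(\alpha)=0,\qquad \nu=t(p)-2.$$
On a sphere with holes $p_1,\dots,p_4$, where $\alpha$ separates $p_i,p_j$ from $p_k,p_l$, put
$$\mu(\alpha)=t(p_i)t(p_j)+t(p_k)t(p_l),\qquad \nu=\sum_{n=1}^4t(p_n)^2+\prod_{n=1}^4t(p_n)-4.$$

**Theorem 2 (Fricke–Klein, Keen, Luo).** *Let $X$ have level one. Let $t:\mathcal S(X)\to[2,\infty)$ be equal to $2$ at the punctures and greater than $2$ on the boundary components. Then $t$ is a trace function if and only if*
$$t(\alpha_1)t(\alpha_2)t(\alpha_3)=\sum_{i=1}^3\big(t(\alpha_i)^2+\mu(\alpha_i)t(\alpha_i)\big)+\nu,\tag{1}$$
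$$t(\alpha_3)t(\alpha_3')=\sum_{i=1}^2\big(t(\alpha_i)^2+\mu(\alpha_i)t(\alpha_i)\big)+\nu\tag{2}$$
*for every pair of distinct ideal triangles $(\alpha_1,\alpha_2,\alpha_3)$ and $(\alpha_1,\alpha_2,\alpha_3')$.*

The torus case goes back to [FK] and [Ke]. Subtracting (2) from (1) and dividing by $t(\alpha_3)$ gives
$$t(\alpha_1)t(\alpha_2)=t(\alpha_3)+t(\alpha_3')+\mu(\alpha_3).\tag{3}$$

Luo proves Theorem 2 for the sphere by solving for three matrices and checking the hypotheses of Maskit's combination theorem. For Theorem 1 he uses a gluing lemma and a surgery procedure on curves to reduce to level two. He then solves one polynomial system for the five-holed sphere and another for the two-holed torus. Cusps require a further case analysis. His work [Lu2] on $SL(2)$ characters follows the same plan, and [Lu3] is a survey. More recently, Martínez-Granado and Thurston [MT] characterized hyperbolic length on closed surfaces among functions on the whole fundamental group. Their hypotheses involve non-simple curves, which Theorem 1 does not allow.

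The present proof rests on two observations.

First, when $t(\alpha_1)$ and the values at the holes are fixed, the positive solutions of (1) lie on one branch of a hyperbola, and twisting along $\alpha_1$ runs through this branch exactly once. This proves Theorem 2.

Second, consider a separating curve $b$ on a surface of level two. Each curve $a$ disjoint from $b$ prescribes a twist $\sigma(a)$ along $b$. The right side of (3) has non-negative coefficients, and this gives $\sigma$ a maximum principle that forces it to be constant. The case of non-separating $b$ follows from this one. Consequently, a metric built from one pants decomposition serves for all of them. No polynomial system has to be solved, and cusps need no separate treatment.

Several ingredients are borrowed. The reduction to level two is Luo's idea, and relation (6) below occurs among the equations of his two systems. The passage between pants decompositions is due to Hatcher and Thurston [HT]. Slicing the trace cubic into conics invariant under twisting is familiar from Goldman [Go1] and Bowditch [Bo], and the dependence of traces on a twist is classical [Bu], [Go2]. The maximum principle is the step that we believe to be new.

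The standard facts we use are stated in §1. Theorem 2 is proved in §2, the level two case is treated in §3, and Theorem 1 is proved in §4.

## §1. Preliminaries on Curves and Twists

We write $D_b$ for the Dehn twist along $b$. Two curves are *disjoint* if they are distinct and have disjoint representatives.

### 1.1. *The modular relation*

Let $X$ have level one. Then $\mathcal S'(X)$ can be identified with $\mathbf QP^1$ so that the ideal triangles are those of the Farey tessellation ([De], [FM]). In particular, any two ideal triangles are joined by a chain of triangles in which consecutive ones share an edge.

An adjacent pair $\alpha,\beta$ lies in exactly two ideal triangles. Their third vertices are $h\beta$ and $h^{-1}\beta$, where $h$ is the Dehn twist along $\alpha$ on the torus, and a half twist along $\alpha$ on the sphere. On the sphere, the three vertices of an ideal triangle split the holes into pairs in the three possible ways.

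### 1.2. *Pants decompositions*

A *pants decomposition* is a maximal set of pairwise disjoint curves in $\mathcal S'(\Sigma)$. A *move* changes a pants decomposition into another by replacing one curve. We use the connectivity of the curve graph [FM, Theorem 4.3]: if the level is at least two, any two curves in $\mathcal S'(\Sigma)$ are joined by a sequence in $\mathcal S'(\Sigma)$ whose consecutive terms are disjoint.

**Lemma 1 (Hatcher–Thurston).** *Any two pants decompositions are joined by moves.*

**Proof.** We induct on the level. Levels zero and one are trivial. If the two decompositions share a curve, cut along it and apply the induction hypothesis to the components. In general, join a curve of the first to a curve of the second by a path in the curve graph, and extend each edge of the path to a pants decomposition. Consecutive decompositions then share a curve. $\square$

### 1.3. *Twists*

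Gluing hyperbolic three-holed spheres gives a metric with any prescribed positive lengths on a pants decomposition and on the boundary components.

Given a metric $m$ and $b\in\mathcal S'(\Sigma)$, let $m_\theta$ ($\theta\in\mathbf R$) be the metric obtained by cutting along the geodesic $b$ and regluing after a translation by $\theta$. We need three properties of this Fenchel–Nielsen twist ([Bu], [FM]).

**(T1)** Twisting preserves the lengths of $b$ and of the curves disjoint from $b$. It commutes with restriction to a subsurface $X$ with $b\in\mathcal S'(X)$.

**(T2)** With the directions of twisting suitably matched, $t_{m_\theta}(D_b^jx)=t_{m_{\theta+j\,l_m(b)}}(x)$ for every curve $x$ and every integer $j$.

**(T3)** For every curve $x$, the function $t_{m_\theta}(x)$ is a Laurent polynomial in $e^{\theta/2}$.

To see (T3), note that twisting multiplies the holonomy of $x$ by one conjugate of $\operatorname{diag}(e^{\theta/2},e^{-\theta/2})$ for each crossing with $b$, the conjugating matrices being independent of $\theta$. The trace of the product never vanishes, so its sign is constant.

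### 1.4. *Trace identities*

We use two classical identities for matrices in $SL(2,\mathbf R)$ ([FK], [Go2]).

**(F1)** Put $x=\operatorname{tr}A$ and $y=\operatorname{tr}B$. Then $\operatorname{tr}AB$ and $\operatorname{tr}AB^{-1}$ are the two roots of
$$w^2-xyw+x^2+y^2-2-\operatorname{tr}(ABA^{-1}B^{-1}).$$

**(F2)** Suppose $A_1A_2A_3A_4=I$. Put $e_i=\operatorname{tr}A_i$, $x=\operatorname{tr}A_1A_2$ and $y=\operatorname{tr}A_2A_3$. Then $\operatorname{tr}A_1A_3$ and $\operatorname{tr}A_2A_4$ are the two roots of
$$w^2+(xy-e_1e_3-e_2e_4)w+x^2+y^2-(e_1e_2+e_3e_4)x-(e_2e_3+e_1e_4)y+\sum e_i^2+\prod e_i-4.$$

We also use the *sign rule*: for any lift to $SL(2,\mathbf R)$ of the holonomy of a three-holed sphere, the product of the traces of the three holes is negative. Indeed, this product does not depend on the lift, never vanishes, and varies continuously with the three lengths in $[0,\infty)^3$. For three cusps, the generators $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ give the value $-8$.

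## §2. Proof of Theorem 2

### 2.1. *Necessity*

Let $t=t_m$. It suffices to show that $t(\alpha_3)$ and $t(\alpha_3')$ are the two roots of (1), regarded as a quadratic equation in $t(\alpha_3)$.

On the torus, choose generators $A,B$ of the fundamental group so that $A$, $B$, $AB$, $AB^{-1}$ represent $\alpha_1,\alpha_2,\alpha_3,\alpha_3'$. Lift the holonomy so that $A$ and $B$ have positive trace. Cutting along $\alpha_1$ gives a three-holed sphere with generators $A$ and $BA^{-1}B^{-1}$, so the sign rule gives $\operatorname{tr}(ABA^{-1}B^{-1})=-t(p)$. The two real roots in (F1) then have positive sum and product. Hence they are $t(\alpha_3)$ and $t(\alpha_3')$, as required.

On the sphere, choose standard generators $A_1,\dots,A_4$ around the holes so that $A_1A_2$, $A_2A_3$, $A_1A_3$, $A_2A_4$ represent $\alpha_1,\alpha_2,\alpha_3,\alpha_3'$. Lift the holonomy so that $A_1,A_2,A_3$ have negative trace. By the sign rule, $A_1A_2$ has negative trace, hence so does $A_4$, and hence so does every curve. All traces in (F2) are therefore values of $-t$, and (F2) becomes the required statement.

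### 2.2. *Twisting along a hyperbola*

**Lemma 2.** *Let $X$ have level one, and let $t:\mathcal S(X)\to[2,\infty)$ satisfy (1) and (2). Let $\alpha\in\mathcal S'(X)$, and let $m$ be a metric with $t_m=t$ at $\alpha$ and at the holes. Write $m_\theta$ for its twists along $\alpha$.*

*(a) There is exactly one $\sigma\in\mathbf R$ with $t_{m_\sigma}=t$.*

*(b) If $\beta$ is adjacent to $\alpha$ and $\theta<\theta'$, then $t_{m_\theta}(D_\alpha^j\beta)<t_{m_{\theta'}}(D_\alpha^j\beta)$ for all large $j$.*

**Proof.** Take any ideal triangle $(\alpha,\beta,\gamma)$, and write $t(\alpha)=\lambda+\lambda^{-1}$ with $\lambda>1$. By the hypothesis and §2.1, the pair $(t(\beta),t(\gamma))$ and all the pairs $(t_{m_\theta}(\beta),t_{m_\theta}(\gamma))$ are positive solutions $(y,z)$ of the same equation (1). This equation reads
$$(\lambda y-z)(z-\lambda^{-1}y)=\mu(\beta)y+\mu(\gamma)z+K,$$
with a constant $K>0$.

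Put $U=\lambda y-z$ and $V=z-\lambda^{-1}y$, so that
$$y=\frac{U+V}{\lambda-\lambda^{-1}},\qquad z=\frac{\lambda^{-1}U+\lambda V}{\lambda-\lambda^{-1}}.$$
The equation becomes $UV=V_0U+U_0V+K$, with constants $U_0,V_0\ge0$. At a positive solution we have $UV>0$ and $U+V>0$, so $U,V>0$. The equation then gives $U>U_0$ and $V>V_0$. Thus, in the coordinates $u=U-U_0$ and $v=V-V_0$, every positive solution lies on the branch
$$uv=K+U_0V_0,\qquad u,v>0.$$

Along the family $m_\theta$, the functions $u$ and $v$ are Laurent polynomials in $e^{\theta/2}$, by (T3). Their product is a non-zero constant, so both are monomials. That is, $u=u_0e^{k\theta}$ and $v=v_0e^{-k\theta}$ for some $k$ and some $u_0,v_0>0$. Hence
$$t_{m_\theta}(\beta)=\frac{u_0e^{k\theta}+v_0e^{-k\theta}+U_0+V_0}{\lambda-\lambda^{-1}}.\tag{4}$$
If $k$ were zero, then by (T2) the infinitely many curves $D_\alpha^j\beta$ would all have the same length in $m$, which is impossible. So $k\neq0$, and (4) is strictly increasing for large $\theta$. Together with (T2), this proves (b).

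Moreover, $\theta\mapsto u_0e^{k\theta}$ is a bijection from $\mathbf R$ to $(0,\infty)$. So there is exactly one $\sigma$ for which $t_{m_\sigma}$ agrees with $t$ at $\beta$ and $\gamma$. By (3), agreement on an ideal triangle passes to each neighbouring triangle, and therefore to all of $\mathcal S'(X)$. This proves (a). $\square$

### 2.3. *Sufficiency*

Let $t$ be as in Theorem 2 and satisfy (1) and (2). For an ideal triangle $(\alpha,\beta,\gamma)$, equation (1) gives
$$t(\alpha)t(\beta)t(\gamma)>t(\beta)^2+t(\gamma)^2\ge2t(\beta)t(\gamma),$$
so $t(\alpha)>2$. By §1.3 there is a metric whose trace function agrees with $t$ at $\alpha$ and at the holes. Now apply Lemma 2(a). $\square$

## §3. A Maximum Principle in Level Two

Let $Z$ have level two, so that it is a five-holed sphere or a two-holed torus. Let $t$ be a function on $\mathcal S(Z)$ whose restriction to every subsurface of level one is a trace function. We say that a metric $m$ *fits* a subsurface $X$ if $t_m=t$ on $\mathcal S(X)$.

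Cutting $Z$ along $c\in\mathcal S'(Z)$ leaves exactly one component of level one, which we call $Z_c$. The set $\mathcal S'(Z_c)$ consists of the curves of $\mathcal S'(Z)$ that are disjoint from $c$.

**Proposition 1.** *Let $a_0,b\in\mathcal S'(Z)$ be disjoint. If $m$ fits $Z_{a_0}$ and $Z_b$, then $m$ fits $Z_a$ for every $a\in\mathcal S'(Z_b)$.*

The proof occupies the rest of this section.

### 3.1. *The twist function*

Let $m_\theta$ be the twists of $m$ along $b$, and put $D=D_b$. Every hole of $Z$ is a hole of $Z_{a_0}$ or of $Z_b$. So by (T1), each $t_{m_\theta}$ agrees with $t$ at the holes of $Z$ and on $\mathcal S(Z_b)$.

For $a\in\mathcal S'(Z_b)$, we may therefore apply Lemma 2 to the surface $Z_a$ and the curve $b$. By part (a), there is a unique number $\sigma(a)$ such that $m_{\sigma(a)}$ fits $Z_a$. By part (b), if $x$ is adjacent to $b$ in $Z_a$ and $\theta\in\mathbf R$, then
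$$\operatorname{sign}\big(t(D^jx)-t_{m_\theta}(D^jx)\big)=\operatorname{sign}\big(\sigma(a)-\theta\big)\quad\text{for all large }j.\tag{5}$$
Here $\operatorname{sign}0=0$.

We have $\sigma(a_0)=0$, and we must show that $\sigma$ vanishes identically. By §1.1, it is enough to show that $\sigma$ is constant on each ideal triangle of $Z_b$.

### 3.2. *The case where $b$ is separating*

Let $a,a'$ be adjacent in $Z_b$, and let $a^+,a^-$ complete them to ideal triangles.

**Claim (maximum principle).** *If $\sigma(a)$ is the largest or the smallest of the four numbers $\sigma(a),\sigma(a'),\sigma(a^+),\sigma(a^-)$, then $\sigma(a^+)=\sigma(a^-)=\sigma(a)$.*

**Proof.** We find curves $x,x',x^+,x^-$, adjacent to $b$ in $Z_a,Z_{a'},Z_{a^+},Z_{a^-}$ respectively, for which an instance of (3) reads
$$t(a')\,t(x)=t(x^+)+t(x^-)+\kappa\,t(x')+\kappa'.\tag{6}$$
Here $\kappa\ge0$ and $\kappa'$ will depend only on the values of $t$ at the holes of $Z$.

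If $Z$ is a two-holed torus, then $Z_b$ is a one-holed torus. Let $h=D_{a'}$, and take any $x$ and $x'$ adjacent to $b$ in $Z_a$ and $Z_{a'}$ respectively. The curve $x$ meets $Z_b$ in a single essential arc missing $a$, so it crosses $a'$ once. Put $x^\pm=h^{\pm1}x$. Relation (3) in the one-holed torus around $x\cup a'$ is (6), with $\kappa=\kappa'=0$.

If $Z$ is a five-holed sphere, arrange its holes $p_1,\dots,p_5$ along a circle. Let $[ij]$ be the curve around two consecutive holes $p_i,p_j$ and the arc between them. We can choose the circle and the labels so that $b=[12]$, $a=[34]$ and $a'=[45]$. Let $h$ be the half twist along $a'$ that exchanges $p_4$ and $p_5$, and put
$$x=[51],\qquad x'=[23],\qquad x^\pm=h^{\pm1}x.$$
The curves $a'$ and $x$ are adjacent in $Z_{x'}$, where $x^\pm$ separates $p_1,p_4$ from $p_5,x'$. Relation (3) in $Z_{x'}$ is (6), with $\kappa=t(p_5)$ and $\kappa'=t(p_1)t(p_4)$.

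In both cases $h$ fixes $b$, and we may label $a^\pm$ so that $a^\pm=h^{\pm1}a$. Hence $x^\pm$ is adjacent to $b$ in $Z_{a^\pm}$, as required.

The twist $D$ fixes $a'$ and every hole. So (6) also holds when $x,x',x^\pm$ are replaced by their images under $D^j$. It holds for $t_{m_{\sigma(a)}}$ too, with the same coefficients $t(a'),\kappa,\kappa'$. The difference $\Delta=t-t_{m_{\sigma(a)}}$ vanishes at $D^jx$, so subtraction gives
$$0=\Delta(D^jx^+)+\Delta(D^jx^-)+\kappa\,\Delta(D^jx').$$
By (5) and the hypothesis, for large $j$ the three terms are all non-negative or all non-positive. Hence all three vanish, and (5) gives $\sigma(a^\pm)=\sigma(a)$. $\square$

Now take any ideal triangle of $Z_b$. Name its vertices $a,a^+,a'$ so that
$$\sigma(a)\le\sigma(a^+)\le\sigma(a'),$$
and let $a^-$ be the third vertex of the other triangle on the edge $aa'$. If $\sigma(a^-)>\sigma(a)$, then $\sigma(a)$ is the smallest of the four values, and the Claim is contradicted. So $\sigma(a^-)\le\sigma(a)$, and $\sigma(a')$ is the largest of the four. The Claim with $a$ and $a'$ exchanged gives $\sigma(a')=\sigma(a^-)\le\sigma(a)$. Thus $\sigma$ is constant on the triangle, and Proposition 1 holds when $b$ is separating.

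### 3.3. *The case where $b$ is non-separating*

Now $Z$ is a two-holed torus, and $Z_b$ is a four-holed sphere with two holes that are copies of $b$. Every ideal triangle of $Z_b$ has a vertex $a$ that pairs these two holes. This curve separates $Z$, and $Z_a$ is a one-holed torus. Let $a'$ be either of the other two vertices; it is non-separating in $Z$. We show that $\sigma(a')=\sigma(a)$.

The metric $m'=m_{\sigma(a)}$ fits $Z_b$ and $Z_a$. Since $a$ is separating, §3.2 shows that $m'$ fits $Z_c$ for every $c\in\mathcal S'(Z_a)$.

Let $x$ be adjacent to $b$ in $Z_a$. In $Z_b$ it becomes an arc joining the two copies of $b$, and $a$ bounds a neighbourhood of this arc and these two holes. As $a'$ crosses $a$ twice, it crosses $x$ once. Let $N$ be the one-holed torus around $x\cup a'$, and let $y$ be its boundary.

The three vertices of the ideal triangle $(x,a',D_xa')$ of $N$ lie in $Z_a$, $Z_b$ and $Z_{D_xb}$ respectively. The metric $m'$ fits all three subsurfaces, because $D_xb\in\mathcal S'(Z_a)$. Equation (1) in $N$ therefore gives $t(y)=t_{m'}(y)$. The same argument with $D^jx$ in place of $x$ gives
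$$t(D^jy)=t_{m'}(D^jy)\quad\text{for all }j.$$

Finally, $y$ is adjacent to $b$ in the four-holed sphere $Z_{a'}$. Indeed, $b$ misses $a'$ and crosses $x$ once, so it crosses $y$ twice. These two crossings cannot be removed, since otherwise $b$ would lie in $N$ and would equal $a'$. Now (5), applied to $y$ in $Z_{a'}$ with $\theta=\sigma(a)$, gives $\sigma(a')=\sigma(a)$. This completes the proof of Proposition 1. $\square$

## §4. Proof of Theorem 1

Necessity follows by restricting the metric to subsurfaces. For sufficiency, note that every curve lies in a subsurface of level one. Hence $f$ is zero at the punctures and positive on all other curves. Put $t=2\cosh(f/2)$. We must find a metric $m$ with $t_m=t$.

For a pants decomposition $P$ and a curve $c\in P$, cut $\Sigma$ along $P\setminus\{c\}$, and let $X(P,c)$ be the component containing $c$. It has level one. Say that $m$ *fits* $P$ if $t_m=t$ on $\mathcal S(X(P,c))$ for every $c\in P$.

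### 4.1. *Some metric fits a given pants decomposition*

Start with a metric whose lengths on $P$ and at the holes are given by $f$. For each $c\in P$ in turn, use Lemma 2(a) to twist along $c$ until the metric fits $X(P,c)$. By (T1), this changes no length in $X(P,c')$ for $c'\ne c$. The final metric $m$ fits $P$.

### 4.2. *The same metric fits every pants decomposition*

Suppose that $m$ fits a decomposition $P$, and that $P'$ is obtained from $P$ by replacing $a$ with $a'$. Then $X(P',a')=X(P,a)$.

Let $b$ be any other curve of $P'$, and cut $\Sigma$ along $P\setminus\{a,b\}$. If $a$ and $b$ lie in different components, then $X(P',b)=X(P,b)$. Otherwise they lie in one component $Z$ of level two, and
$$X(P,a)=Z_b,\qquad X(P,b)=Z_a,\qquad X(P',b)=Z_{a'},\qquad a'\in\mathcal S'(Z_b).$$
By Proposition 1, $m$ fits $X(P',b)$. So $m$ fits $P'$, and by Lemma 1 it fits every pants decomposition.

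Every curve of $\Sigma$ lies in some $X(P,c)$. Therefore $t_m=t$, that is, $l_m=f$. $\square$
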